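\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\Pee{\mathbb P}
\newcommand\LL{\mathbb L}
\newcommand\OO{\mathcal O}
\newcommand\A{\mathcal A}
\newcommand\CC{\mathcal C}
\newcommand\F{\mathcal F}
\newcommand\M{\mathcal M}
\newcommand\Sc{\mathcal S}
\newcommand\T{\mathcal T}
\newcommand\U{\mathcal U}
\newcommand\W{\mathcal W}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Coh{Coh}
\DeclareMathOperator\ch{ch}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Corollary}[equation]{Corollary}
\newenvironment{Proof}{\noindent\emph{Proof\ }}{\ \ q.e.d.\medskip}
\newenvironment{Remark}{\noindent\textbf{Remark}\ }{\medskip}

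\begin{document}

\title{\textbf{Holomorphic Casson invariants of $K3$ fibrations in all degrees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
Let $X$ be a $K3$-fibred Calabi-Yau 3-fold with reduced, irreducible fibres. When the fibrewise moduli space of stable sheaves has dimension 0 or 2, Thomas computed the holomorphic Casson invariant of $X$ for extremal Chern classes, under restrictions on the singular fibres. We compute it for all Chern classes and arbitrary singularities. In dimension 2 the generating series is the series of genus zero invariants of all section classes of the Mukai-dual 3-fold, times an explicit exponential in the counts of sheaves supported on fibres. In dimension 0 it is a single such exponential. In higher dimensions we prove a duality formula between the invariants of $X$ and of its Mukai dual. It expresses infinite families of higher rank invariants in terms of counts of multisections.
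\end{abstract}

\section{Introduction}

This paper takes up the calculation with which Thomas ends \cite{Th}. Having defined the holomorphic Casson (or Donaldson-Thomas) invariant $\lambda$, he studies it on a $K3$-fibred Calabi-Yau 3-fold $X\to\Pee^1$ with reduced, irreducible fibres. He fixes admissible Chern classes $v$ on the fibre whose moduli space has dimension $d=0$ or $2$. This leaves $c_3$ and part of $c_2$ free on $X$, and his theorems concern their extremal values. For $d=0$ the invariant is 1, provided the fibres have only rational double points. For $d=2$ it is the Gromov-Witten invariant of the Mukai-dual 3-fold $Y$ in a class of sections of strictly minimal degree, provided each singular fibre has a single node and rank and degree are coprime.

We remove these provisos and determine the invariant for every $c_2$ and $c_3$. Away from the extremal values the sheaves acquire singularities and unstable fibres, and the answer acquires a correction factor. For $d=2$ and any rank $r\ge2$ it is (Theorem \ref{two})
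$$
\sum_\gamma\lambda(\gamma)\,q^\gamma=\bigg(\sum_{\beta.f=1}n_\beta(Y)\,q^{\Phi(\beta)}\bigg)\exp\bigg(\sum_{\chi_v(w)>0}(-1)^{\chi_v(w)-1}\chi_v(w)\,J(w)\,q^{\mp w}\bigg).
$$
Here $f$ is the fibre class, $n_\beta(Y)$ is the genus zero invariant and $\Phi$ is the Fourier-Mukai transform. The number $J(w)$ counts semistable sheaves of class $w$ supported on fibres, $\chi_v(w)$ is their fibrewise Euler pairing with $v$, and the sign in $q^{\mp w}$ records whether their slope is above or below that of $v$. Thomas's equality is the leading term. Theorem \ref{zero} is the corresponding formula for $d=0$. Theorem \ref{all} allows higher $d$, and compares the invariants of $X$ and $Y$ when the transform preserves stability on the generic fibre.

The closest earlier result is the rank one case of Theorem \ref{zero}. This is the formula of Gholampour, Sheshmani and Toda \cite{GST} for stable pairs in fibre classes, which builds on Toda's work \cite{To1} on $K3\times\mathbb C$. Our family of stability conditions is modelled on theirs. For products of a $K3$ surface and a curve, Nesterov \cite{Ne} and Oberdieck \cite{Ob} relate sheaf counts to curve counts in moduli spaces using quasimaps. Feyzbakhsh and Thomas \cite{FT} show that higher rank invariants are universal polynomials in rank one invariants. Their polynomials are not given in closed form, and they assume a conjectural Bogomolov-Gieseker inequality, which we do not need. The idea of following a fibrewise transform by wall crossing was used for elliptic fibrations in \cite{OS}, and the use of nested torsion pairs comes from \cite{Br2}, \cite{To3}, \cite{BCR}. Many of the numbers $J(w)$ are computed in \cite{GS}.

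Section 2 sets up the generating series. Section 3 studies complexes supported on fibres. The usual source of finiteness there is Mukai's inequality $w^2\ge-2$, which is not available on badly singular fibres. Proposition \ref{bound} is our substitute. Section 4 carries out the wall crossing, and Section 5 proves the three theorems and gives examples. We do not treat reducible or multiple fibres, nor transforms which destroy stability on the generic fibre.

\section{The invariants of a $K3$ fibration}

Throughout, $X$ is a smooth complex projective 3-fold with $K_X\cong\OO_X$ and $H^1(\OO_X)=0$, and $H$ is an ample divisor. We fix a $K3$ fibration $X\to\Pee^1$ whose fibres $X_t$ are all reduced and irreducible. The fibre class is $f$ and the generic fibre is $X_\eta$.

A complex is \emph{vertical} if it is supported on finitely many fibres. We write $\Coh_0X$ and $D_0(X)$ for the vertical sheaves and bounded complexes. Let $N(X)$ be the group of Chern characters, and $N_0$ the subgroup of classes $w$ with
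$$
\ch_0(w)=0,\qquad\ch_1(w)=a(w)f,\qquad f.\ch_2(w)=0.
$$
Vertical complexes have classes in $N_0$, and we call $a$ their rank. \emph{The Euler form vanishes on $N_0$.} Slope stability of a pure 2-dimensional vertical sheaf refers to the slope $H.\ch_2/a$. Slope stable sheaves are simple, so each is a torsion free sheaf on a single fibre. For $w\in N_0$ let $J(w)\in\Q$ be the invariant of Joyce and Song \cite{JS} counting Gieseker semistable sheaves of class $w$. It is zero if there are none, or if $w=0$.

By \emph{fibre data} $v=(r,L,c)$ we mean a rank $r\ge1$, a line bundle $L$ on $X$ and an integer $c$, such that on the very general fibre every slope semistable sheaf with these rank, $c_1$ and $c_2$ is slope stable. We also write $v\in N_0$ for the class of such a sheaf. Let $\Gamma_v\subset N(X)$ be the set of classes with rank $r$, $c_1\in c_1(L)+\Z f$ and $c_2.f=c$. Define linear functions on $N_0$ by
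\begin{gather*}
\chi_v(w)=\chi\big((\OO^{r-1}\oplus L^{-1})\otimes w\big)-c\,a(w)\in\Z,\\
\delta_v(w)=H.\ch_2(w)-\frac{L.H.f}r\,a(w),\qquad y_v(w)=\chi_v(w)-\frac{\chi_v(v)}r\,a(w).
\end{gather*}
By Riemann-Roch, $\chi_v(w)=\chi(\gamma,w)$ for all $\gamma\in\Gamma_v$, and $d=2-\chi_v(v)$ is the dimension of the fibrewise moduli space. Both $\delta_v$ and $y_v$ take values in $\frac1r\Z$ and vanish on $v$. We extend them linearly to $N(X)$ in any way.

The boundedness theorem (\cite{La} 4.4), applied to $(\OO^{r-1}\oplus L^{-1})\otimes G$, gives the following.
\begin{description}
\item[(B)] Pure 2-dimensional vertical sheaves $G$ form a bounded family if $a(G)$ and $|\delta_v(G)|$ are bounded, $\delta_v$ is bounded above on their subsheaves, and $y_v(G)$ is bounded below. Vertical sheaves of dimension $\le1$ form a bounded family if $\delta_v$ and $|y_v|$ are bounded, and $y_v$ is bounded above on their subsheaves.
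\end{description}

For $\gamma\in\Gamma_v$ we use a suitable polarisation $H+nf$, $n\gg0$, as in (\cite{Th} Section 4). A sheaf $E$ of class $\gamma$ is then semistable if and only if it is stable, if and only if
\begin{equation} \label{suit}
E\text{ is torsion free and }E|_{X_\eta}\text{ is slope stable.}
\end{equation}
Let $\lambda(\gamma)$ be the holomorphic Casson invariant counting these sheaves. By \cite{Be} it is the Euler characteristic of their moduli space, weighted by the Behrend function. Tensoring with $\OO(f)$ adds $v$ to $\gamma$ and preserves $\lambda$, so we set
$$
Z_v(X)=\sum_{\gamma\in\Gamma_v/\Z v}\lambda(\gamma)\,q^\gamma,\qquad m_v(w)=(-1)^{\chi_v(w)-1}\chi_v(w)\,J(w).
$$
Exponents of $q$ are always read modulo $v$.

Call a set of objects \emph{Laurent} if $\delta_v$ is bounded above on it and, for each $D$, its members with $\delta_v,y_v\ge-D$ form a bounded family up to twisting by powers of $\OO(f)$. Series supported on the classes of Laurent sets can be multiplied.

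The sheaves (\ref{suit}) form a Laurent set, for standard reasons. Their discriminant satisfies $\Delta.H=\mathrm{const}-2r\delta_v$, so Bogomolov's inequality bounds $\delta_v$ above. The choice of $n$ depends only on an upper bound for $\Delta.H$, by the Hodge index argument of (\cite{HL} 5.3). So a lower bound on $\delta_v$ bounds the sheaves $E^{**}$ up to twist (\cite{La} 4.4), and a lower bound on $y_v$ then bounds the quotients $E^{**}/E$.

For $d\le2$ we work under the standing hypothesis of (\cite{Th} Section 4).

\begin{Definition} \label{adm}
Fibre data with $d=0$, or with $d=2$ and $r\ge2$, are \emph{admissible} if the moduli space on some smooth fibre is nonempty, $\gcd(r,\,L.H.f,\,\frac12L^2.f-c)=1$, and on every fibre slope semistable sheaves with these Chern classes are slope stable.
\end{Definition}

The last two conditions hold whenever $r$ and $L.H.f$ are coprime. The relative moduli space is projective and fine. Let $Y\to\Pee^1$ be its irreducible component dominating $\Pee^1$, and let $E_p$ be the slope stable sheaf corresponding to $p\in Y$.

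If $d=0$ we give $Y$ its reduced structure. Then $Y=\Pee^1$, and the universal sheaf is a sheaf $T$ on $X$ with fibres $T_t=E_t$.

If $d=2$ we use the theorem of Bridgeland and Maciocia (\cite{BM} 1.2, 1.3; see also \cite{BI}). It says that $Y$ is a smooth $K3$-fibred Calabi-Yau 3-fold with the same Hodge numbers as $X$, and that the universal sheaf defines an equivalence
$$
\Phi:D^b(Y)\to D^b(X),\qquad\Phi(\OO_p)=E_p,
$$
which is linear over $\Pee^1$. We put $\Psi=\Phi^{-1}[-1]$.

\section{Vertical complexes}

Fix admissible data $v$ and write $\delta=\delta_v$. Let $\F\subset\Coh_0X$ consist of the pure 2-dimensional sheaves all of whose subsheaves have $\delta\le0$. Let $\T\subset\Coh_0X$ consist of the sheaves with no nonzero quotient in $\F$. Tilting at this torsion pair gives a heart
$$
\A=\langle\F[1],\T\rangle\subset D_0(X)
$$
on which $\delta\ge0$. An object of $\A$ has $\delta=0$ exactly when its $H^0$ is 0-dimensional and its $H^{-1}$ is slope semistable with $\delta=0$.

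\begin{Lemma} \label{integral}
If $d=2$, the fibres of $Y$ are reduced and irreducible, and $a(\Psi w)=-\chi_v(w)$ for $w\in D_0(X)$.
\end{Lemma}

\begin{Proof}
The Euler form vanishes on $D_0(Y)\cong D_0(X)$. A reducible fibre would contain a surface $S$ and a curve $C$ with $\chi(\OO_C,\OO_S)=C.S>0$, so there are none. Now let $C\subset Y$ be a smooth curve of degree $k>0$ over $\Pee^1$. On a general fibre $\Phi\OO_C$ is a sum of $k$ of the $E_p$, so
$$
C.\ch_1(\Phi^{-1}w)=\chi(\OO_C,\Phi^{-1}w)=\chi(\Phi\OO_C,w)=k\chi_v(w).
$$
This is the stated formula. Applied to the reduction of a fibre of multiplicity $m$, it gives $1/m\in\Z$.
\end{Proof}

\begin{Lemma} \label{simple}
Each $E_p$ is Cohen-Macaulay, and $E_p[1]$ is a simple object of $\A$.
\end{Lemma}

\begin{Proof}
Let $p\in Y_t$, and choose a smooth curve $C\subset Y$ meeting $Y_t$ transversally in points $p_1,\dots,p_k$. Push the universal sheaf over $C$ forward to $X$. The derived restriction of the result to $X_t$ is $\bigoplus E_{p_i}$, so these sheaves are perfect on $X_t$. The dualising sheaf of $X_t$ is trivial. So for any sheaf $G$ on $X_t$, Serre duality gives
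\begin{equation} \label{serre}
k\chi_v(G)\le\sum_i\big(\hom(E_{p_i},G)+\hom(G,E_{p_i})\big).
\end{equation}
A nonzero map between slope stable sheaves of equal slope is injective, has 0-dimensional cokernel, and is unique up to scale. If $0\to E_p\to G\to\OO_z\to0$ were a nonsplit extension by a skyscraper, $G$ would be slope stable and the right side of (\ref{serre}) would be at most $k$. But $\chi_v(G)=\chi_v(v)+r\ge2$. So $E_p$ has depth 2.

A subobject $w\subset E_p[1]$ has quotient $G[1]$ with $G\in\F$, giving an exact sequence
$$
0\to H^{-1}w\to E_p\to G\to H^0w\to0
$$
of sheaves with $\delta=0$. By slope stability, either $H^{-1}w=E_p$, in which case $G=0$, or $H^{-1}w=0$. In the second case $H^0w=0$ by the first part.
\end{Proof}

For a smooth $K3$ surface the next result is due to Huybrechts \cite{Hu}. The proof adapts (\cite{Br1} 10.1) to the 3-fold $Y$.

\begin{Prop} \label{hearts}
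Let $d=2$. There are a $\Q$-divisor $\widehat H$ on $Y$, ample on the fibres, and $\widehat\mu\in\Q$ such that $\delta\circ\Psi^{-1}=\widehat H.\ch_2-\widehat\mu\,a$. Denote this function again by $\delta$, and use it to define $\T_Y,\F_Y,\A_Y$. Then $\Psi(\A)=\A_Y$.
\end{Prop}

\begin{Proof}
Let $w\in\A$ and $b=\Psi w$. Since $\OO_p=\Psi(E_p[1])$, the group $\Ext^i(b,\OO_p)$ vanishes unless $0\le i\le3$. For $i=3$ it is dual to $\Hom(E_p[1],w)$. This is nonzero for only finitely many $p$, because by Lemma \ref{simple} the direct sum of the corresponding $E_p$ embeds in $H^{-1}w$. So $b$ is a complex of vector bundles in degrees $[-3,0]$, and in degrees $[-2,0]$ away from a finite set.

For a complex of bundles in degrees $\ge-m$ with lowest cohomology $H^{-k}$, the associated points of $H^{-k}$ have codimension at most $m-k$. As $b$ is vertical, it follows that $b$ has cohomology only in degrees $-1$ and $0$, and that $H^{-1}b$ is pure of dimension 2. Hence $\Psi(\A)$ is the tilt of $\Coh_0Y$ at a torsion pair $(\T',\F')$, and $\T'$ contains all vertical sheaves of dimension $\le1$.

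Suppose $b\in\T'$ has $\delta=0$. In $\Psi(\A)$ it surjects onto the sum of the simple objects $\OO_p$ over any finite set of points of its support. The function $-a\circ\Psi^{-1}$ is nonnegative on objects with $\delta=0$ and equals $r$ on $\OO_p$. So the support of $b$ is finite.

As $\delta$ vanishes on points of $Y$ it has the stated form, and we have just shown that $\widehat H$ is positive on all vertical curves. By Riemann-Roch a multiple of $\widehat H$ is then effective on a smooth fibre, so $\widehat H^2.f>0$. By Lemma \ref{integral} and Nakai's criterion, $\widehat H$ is ample on every fibre. Finally, $\delta\le0$ on $\F'$ and $\delta>0$ on the 2-dimensional sheaves of $\T'$. So $\F'\subset\F_Y$ and $\T'\subset\T_Y$, and the two torsion pairs coincide.
\end{Proof}

\subsection*{A bound on the rank}

\begin{Prop} \label{bound}
Let $G$ be a slope stable vertical sheaf. If $\delta(G)=0$ then $y_v(G)\le0$. For each $D$ there is a constant $C$ such that, if $0<|\delta(G)|\le D$ and $a(G)>C$, then
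$$
y_v(G)\le0\quad\text{if }d=2,\qquad y_v(G)\le-a(G)/r\quad\text{if }d=0.
$$
\end{Prop}

\begin{Proof}
Let $G$ lie on $X_t$, and suppose first that $\delta(G)=0$. If $d=2$ then $H^0(\Psi G[1])$ is 0-dimensional, so $\chi_v(G)\le0$ by Lemma \ref{integral}. If $d=0$ then (\ref{serre}) gives $\chi_v(G)\le2$ when $a(G)=r$, and $\chi_v(G)\le0$ otherwise.

Next let $0<\delta(G)\le D$, and suppose that the inequality for $y_v(G)$ fails. We will find a subsheaf of $G$ with $\delta>0$ and rank bounded by some $C'=C'(D)$. Stability then gives $D/a(G)\ge1/(rC')$, which bounds $a(G)$.

Fix a smooth very ample surface $Z$, in $Y$ if $d=2$ and in $X$ if $d=0$, which restricts on the fibres to a multiple of $\widehat H$ or $H$. By Riemann-Roch there is a $k=k(D)$ such that $\chi(W|_Z(kZ))>0$ for all nonzero pure 2-dimensional vertical sheaves $W$ with $\delta(W)\ge-D$. For these,
\begin{equation} \label{section}
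H^0(W|_Z(kZ))\ne0.
\end{equation}

If $d=2$ then $\Psi G$ has negative rank, so (\ref{section}) applies to $W=H^{-1}(\Psi G)$. It gives a nonzero map $\OO_Z((1-k)Z)\to W[1]$. This remains nonzero on composing with $W[1]\to\Psi G$, whose cone is a sheaf. So there is a nonzero map to $G$ from the fixed complex $P=\Psi^{-1}\OO_Z((1-k)Z)$. It factors through $P_t=P\otimes^{\mathbf L}\OO_{X_t}$, which lies in $\A$ because it is the transform of a 1-dimensional sheaf. So it factors through $H^0(P_t)\in\T$, whose rank is bounded independently of $t$. The image is the required subsheaf.

If $d=0$ then $\chi_v(G)>a(G)/r$ and $\Hom(G,T_t)=0$. So $U=\Hom(T_t,G)$ has dimension greater than $a(G)/r$, and (\ref{section}) applies to the kernel $W$ of $U\otimes T_t\to G$. Restriction to $Z$ is exact on sequences of pure 2-dimensional vertical sheaves. We therefore get a nonzero element of $U\otimes H^0(T_t|_Z(kZ))$ mapping to zero in $G|_Z(kZ)$. It lies in $U_0\otimes H^0(T_t|_Z(kZ))$ for a subspace $U_0\subset U$ of bounded dimension.

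Let $G_0\subset G$ be the saturation of the image of $U_0\otimes T_t$. It has bounded rank and $\delta(G_0)\ge0$. If $\delta(G_0)=0$ then $G_0[1]$ is a quotient of $U_0\otimes T_t[1]$ in $\A$. By Lemma \ref{simple} the kernel is $U_1\otimes T_t[1]$ for a subspace $U_1$, which is zero since $U_0\subset\Hom(T_t,G)$. Then $U_0\otimes T_t|_Z=G_0|_Z$ injects into $G|_Z$, a contradiction. So $G_0$ is the required subsheaf.

For $\delta(G)<0$ we dualise. By Lemma \ref{simple} the sheaves $\mathcal Ext^1(E_p,\OO_X)$ form a flat family. This exhibits $Y$ as a fine moduli space of slope stable sheaves with data $v^*=(r,L^{-1},c)$, and all of the above applies to it. The sheaf $G'=\mathcal Ext^1(G,\OO_X)$ is slope stable of rank $a(G)$, with $\delta_{v^*}(G')=-\delta(G)$. Since $\mathcal Ext^2(G,\OO_X)$ is 0-dimensional, $y_{v^*}(G')\ge y_v(G)$. The result for $G$ follows from that for $G'$.
\end{Proof}

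\subsection*{Stability}

Let $\theta=0$ if $d=2$, and let $\theta$ be any irrational number if $d=0$. Put
$$
x=-a,\qquad y=y_v+\theta\delta,\qquad\nu_s=\frac{x+sy}\delta\quad(0<s<\infty).
$$
Proposition \ref{bound} and (B) give, for each $D$, a constant $C$ with the following properties.
\begin{description}
\item[(F1)] A slope stable vertical sheaf with $|\delta|\le D$ and $y>0$ has $\delta\ne0$ and $a\le C$.
\item[(F2)] A pure 2-dimensional vertical sheaf has $y\le C$ if the slope stable factors of a refinement of its Harder-Narasimhan filtration satisfy $\sum|\delta|\le D$.
\end{description}
On a nonzero object of $\A$ with $\delta=0$, the functions $x$ and $y$ are nonnegative and not both zero. Giving these objects slope $+\infty$ makes $\nu_s$ a slope function on $\A$.

For $w\in\A$ we write $G_w=H^{-1}w$. We let $\tau_w\subset H^0w$ be the largest subsheaf of dimension $\le1$, and put $Q_w=H^0w/\tau_w$.

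\begin{Lemma} \label{bdd}
\emph{(a)} The functions $x$ and $y$ are bounded above on the subobjects of the members of any bounded family in $\A$. The category $\A$ is noetherian, and Harder-Narasimhan filtrations exist for $\nu_s$.

\emph{(b)} Fix $s_0$. The objects with $\delta,|x|,|y|\le D$ which are $\nu_s$-semistable for some $s\le s_0$ form a bounded family.

\emph{(c)} The objects with $\delta\le D$ which are $\nu_s$-semistable of slope $0$ for some $s$ form a bounded family.
\end{Lemma}

\begin{Proof}
(a) Let $w'\subset w$ have quotient $w''$, with $\delta(w)\le D$. Clearly $x(w')\le a(G_w)$. Writing $H^0w''=H^0w/R$, we have
$$
y(w')=y(R)+y(G_{w''})-y(G_w).
$$
The middle term is bounded above by (F2). So is $y$ of the image of $R$ in $Q_w$, since this image has $\delta\ge-2D$ and its subsheaves have $\delta\le D$. Finally $y(R\cap\tau_w)\le h^0((\OO^{r-1}\oplus L^{-1})\otimes\tau_w)+|\theta|D$.

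So along an ascending chain of subobjects $\delta$ stabilises, and after that $x$ and $y$ do. Thus $\A$ is noetherian. As $\delta$ is discrete, this gives Harder-Narasimhan filtrations in the usual way (cf.\ \cite{Br1} 7.1).

(b), (c) Let $w$ be $\nu_s$-semistable, and let $w'\subset w$ be the preimage of a subsheaf $\tau'\subset\tau_w$. Since $x(w')=a(G_w)\ge\max(0,x(w))$, semistability gives
\begin{equation} \label{ymax}
y(w')\le\max(0,y(w)).
\end{equation}
(When $\delta(w)=0$ this holds because $y(w/w')\ge0$.)

It is enough to bound $|y(w)|$, $a(G_w)$ and $a(Q_w)$. For then (\ref{ymax}) with $\tau'=0$ and $\tau'=\tau_w$ bounds $y(G_w)$ and $y(Q_w)$ below, so $G_w$ and $Q_w$ are bounded by (B). Then (\ref{ymax}) for all $\tau'$ shows that $\tau_w$ is bounded too.

In (b), either $Q_w=0$ or $\nu_s(Q_w)\ge\nu_s(w)$. With (F2) this bounds $a(Q_w)$, and $a(G_w)=a(Q_w)+x(w)$.

In (c), the last slope stable factor of $Q_w$ is a quotient of $w$, so it has $y>0$. By (F1) its slope $\delta/a$ is at least $1/(rC)$, so $a(Q_w)\le rCD$. Similarly the first slope stable factor of $G_w$ has $y>0$, since its shift is a subobject of $w$. So its slope is at most $-1/(rC)$, and $a(G_w)\le rCD$. The preimage of $\tau_w$ has $x\ge0$ and hence $y\le0$, while the quotient $H^0w$ has $x\le0$ and hence $y\ge0$. Therefore $-y(G_w)\le y(w)\le y(Q_w)$, and (F2) bounds $|y(w)|$.
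\end{Proof}

By (a) and (b), the maximal destabilising subobjects of a bounded family are bounded. So $\nu_s$-semistability is a constructible condition.

\section{Wall crossing}

Let $\CC$ be either $\Coh X$ or its tilt $\langle\T^\perp,\T[-1]\rangle$ at the torsion class $\T$. Its vertical objects form the noetherian category $\CC_0=\Coh_0X$ or $\A[-1]$, and restriction $\CC\to\Coh X_\eta$ is exact. Membership of $\CC$ is an open condition, because membership of $\T$ and of $\T^\perp$ is, by the argument of (\cite{HL} 2.3.1).

We recall what we need about the motivic Hall algebra of $\CC$ from \cite{Br2} and (\cite{To3} Section 2). The product $\alpha*\alpha'$ parametrises extensions with subobject from $\alpha$ and quotient from $\alpha'$. An element is \emph{regular} if it is a combination of families parametrised by varieties, with coefficients in $K(\mathrm{Var})_\Q[\LL^{-1},[\Pee^n]^{-1}]$. The bracket
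$$
\{\alpha,\alpha'\}=(\alpha*\alpha'-\alpha'*\alpha)/(\LL-1)
$$
preserves regularity. For regular elements of classes $\gamma,\gamma'$, the weighted Euler characteristic $I$ satisfies
\begin{equation} \label{poisson}
I\{\alpha,\alpha'\}=(-1)^{\chi(\gamma,\gamma')}\chi(\gamma,\gamma')\,I(\alpha)\,I(\alpha').
\end{equation}
The weight is the Behrend function of the stack of complexes without negative self-extensions. So $I$ is preserved by shifts and Fourier-Mukai transforms.

Let $\W$ be a subcategory of $\CC_0$, or of its shift $\A$. Suppose it is bounded and constructible in each class, and that each class is a sum of classes of nonzero objects of $\W$ in only finitely many ways. We call $\W$ \emph{regular} if $(\LL-1)\log1_\W$ is regular. We then write $-J_\W(w)$ for the value of $I$ on its part of class $w$.

By (\cite{Jo} 8.7), the Gieseker semistable vertical sheaves with a given reduced Hilbert polynomial form a regular category, and $J_\W=J$ on its classes by definition. The same holds for 1-dimensional sheaves semistable for a twisted slope $(\chi+B.\ch_2)/H.\ch_2$. Indeed the Euler form vanishes on sheaves of dimension $\le1$, so their counts undergo no wall crossing (\cite{JS} 5.18, 6.16).

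\begin{Lemma} \label{logs}
Suppose $1_\W$ is an ordered product of elements $1_{\W_i}$, where the nonzero objects of different $\W_i$ have different classes. Then $\W$ is regular if and only if all the $\W_i$ are, and then $J_\W=\sum J_{\W_i}$.
\end{Lemma}

\begin{Proof}
In each class, $\log1_\W-\sum\log1_{\W_i}$ is a sum of iterated commutators of parts of the $\log1_{\W_i}$ in smaller classes. Use induction on the greatest number of summands of the class. By (\ref{poisson}) the commutators contribute zero, since the Euler form vanishes on $N_0$.
\end{Proof}

For a single class $w$, the proof uses the product formula only in the finitely many classes which occur as summands of $w$.

\begin{Prop} \label{J}
The $\nu_s$-semistable objects of $\A$ of a given finite slope form a regular category $\W$. For each class $w$ of that slope with $\delta(w)>0$, we have $J_\W(w)=J(w)$ if $a(w)\ge0$, and $J_\W(w)=J(-w)$ if $a(w)<0$.
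\end{Prop}

\begin{Proof}
Let $\epsilon_s(w)$ be the class $w$ part of $\log1_\W$. We prove the assertions about $\epsilon_s(w)$, for all $s$, by induction on $\delta(w)$.

Let $s$ vary in a compact interval around $s_1$, and consider the objects of class $w$ which are semistable for some such $s$. By Lemma \ref{bdd}, their subobjects with $\nu_s\ge\nu_s(w)$ for some such $s$ have only finitely many values of $(\delta,x,y)$. So for $s$ near $s_1$, every $\nu_s$-semistable object of class $w$ is $\nu_{s_1}$-semistable. Also, the $\nu_s$-Harder-Narasimhan factors of a $\nu_{s_1}$-semistable object of class $w$ are $\nu_{s_1}$-semistable of the same slope. The same is true for the summands of $w$. Hence $\epsilon_{s_1}(w)-\epsilon_s(w)$ is a sum of commutators of terms $\epsilon_s(w')$ with $\delta(w')<\delta(w)$. By induction the truth of our assertions is locally constant in $s$, so we may take $s$ small.

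Define a category $\W_0$ as follows.
\begin{itemize}
\item If $a(w)>0$, it consists of the slope semistable sheaves with the same $\delta/a$ as $w$.
\item If $a(w)<0$, it consists of the objects whose $H^{-1}$ is such a sheaf and whose $H^0$ is 0-dimensional.
\item If $a(w)=0$, it consists of the $y/\delta$-semistable 1-dimensional sheaves with the same $y/\delta$ as $w$.
\end{itemize}
Filtering by cohomology sheaves and by Gieseker stability, Lemma \ref{logs} shows that $\W_0$ is regular with $J_{\W_0}(w)=J(\pm w)$.

Put $\ell=x-\frac{x(w)}{\delta(w)}\delta$. The long exact cohomology sequence shows that $\ell\le0$ on all subobjects of objects of $\W_0$. Conversely, take an object $b\in\A$ with $\ell(b)=0$, $\delta(b)>0$ and no 0-dimensional subobject, which is neither in $\W_0$ nor a 1-dimensional sheaf. Then $b$ has a canonical subobject with $\ell>0$. For $a>0$ it is the preimage of $\tau_b$, or, if this is zero, the maximal destabilising subsheaf. For $a\le0$ it is $G_b[1]$ if $\dim H^0b>0$, and otherwise the shifted maximal destabilising subsheaf of $G_b$.

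These subobjects are bounded when $b$ is, so they destabilise for uniformly small $s$. By Lemma \ref{bdd}(b), for small $s$ every $\nu_s$-semistable object of class $w$ therefore lies in $\W_0$.

By Lemma \ref{bdd}(a), for small $s$ a subobject with $\ell<0$ cannot destabilise an object of $\W_0$ of class $w$. So the $\nu_s$-Harder-Narasimhan factors of such an object have $\ell=0$, and $\ell\le0$ on their subobjects. By the above they lie in $\W_0$. (If $a(w)=0$, subobjects with $\ell=0$ are subsheaves, so there is only one factor.) Lemma \ref{logs} now gives the result.
\end{Proof}

\subsection*{Extending sheaves from the generic fibre}

In this subsection $v$ is arbitrary fibre data. Let $\Sc\subset\CC_0$ be a torsion class, with torsion free class $\Sc^\perp\subset\CC_0$. Let $\M(\Sc)$ be the set of $E\in\CC$ such that $E|_{X_\eta}$ is a slope stable sheaf with data $v$ and
$$
\Hom(\Sc,E)=0=\Hom(E,\Sc^\perp).
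$$
This set can be described without mentioning $\CC$. Let $\U\subset D_0(X)$ be generated under extensions by $\Sc$ and the $\CC_0[i]$ with $i\ge1$, and let $\U^\perp\subset D_0(X)$ be its right orthogonal. Then $\M(\Sc)$ consists of all $E\in D^b(X)$ with such a generic fibre and
\begin{equation} \label{aisle}
\Hom(\U,E)=0=\Hom(E,\U^\perp).
\end{equation}
Indeed the $\CC$-cohomologies of $E$ in nonzero degrees are vertical, so (\ref{aisle}) forces them to vanish.

We call $\M(\Sc)$ \emph{good} if it is Laurent and constructible and $(\LL-1)1_{\M(\Sc)}$ is regular. Applying $-I$ to this element in each class then gives a series $Z(\Sc)$ indexed by $\Gamma_v/\Z v$. For instance, for $\CC=\Coh X$ the set $\M(\Coh_0X)$ consists of the sheaves (\ref{suit}). It is good, and its series is $Z_v(X)$.

\begin{Prop} \label{cross}
Let $\Sc\subset\Sc'$ be torsion classes in $\CC_0$, and put $\W=\Sc'\cap\Sc^\perp$. Assume that
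\begin{itemize}
\item every slope stable sheaf $K$ on $X_\eta$ with data $v$ extends to some $E_K\in\CC$ with $E_K\otimes^{\mathbf L}\OO_{X_t}\in\Sc$ for all $t$, and
\item $\W$ is regular and Laurent, and its nonzero objects have $(\delta_v,y_v)<(0,0)$ lexicographically.
\end{itemize}
If one of $\M(\Sc),\M(\Sc')$ is good then so is the other, and
$$
Z(\Sc)=Z(\Sc')\,\exp\Big(\sum_w(-1)^{\chi_v(w)}\chi_v(w)J_\W(w)\,q^w\Big).
$$
\end{Prop}

\begin{Proof}
Any nonzero section of $\OO_{\Pee^1}(n)$ gives an injection $E_K(-nf)\to E_K$ with cokernel in $\Sc$, and any vertical object is killed by some such section. So $E_K$ has no vertical subobjects, and $\Hom(E_K,\Sc^\perp)=0$. If $E\in\CC$ has generic fibre $K$, then for $n\gg0$ the identity of $K$ extends to an exact sequence
\begin{equation} \label{EK}
0\to E_K(-nf)\to E\to R\to0,\qquad R\in\CC_0.
\end{equation}
Vertical subobjects of $E$ embed in $R$, and maps from $E$ to $\Sc^\perp$ factor through $R$. So $E$ has a largest subobject in $\Sc'$ and a largest quotient in $\Sc^\perp$.

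Let $\M$ be the set of those $E$ for which $\Hom(\Sc,E)=0=\Hom(E,\Sc'^\perp)$. For $E\in\M$ the subobject and the quotient just described both lie in $\W$. The cokernel of the first lies in $\M(\Sc')$, and the kernel of the second lies in $\M(\Sc)$. Conversely all extensions of these two shapes lie in $\M$, and the decompositions are unique. Thus
$$
1_{\M(\Sc)}*1_\W=1_\M=1_\W*1_{\M(\Sc')}.
$$
If one of the two sets is Laurent and constructible then so is $\M$. So is the other set, since it is the complement in $\M$ of the image of $1_\M*(1_\W-1)$ or of $(1_\W-1)*1_\M$. Therefore
$$
1_{\M(\Sc)}=\exp(\mathrm{ad}\log1_\W)\,1_{\M(\Sc')}.
$$
Multiply by $\LL-1$ and apply (\ref{poisson}), using $\chi(w,\gamma)=-\chi_v(w)$ for all $\gamma\in\Gamma_v$.
\end{Proof}

\subsection*{From $s=0$ to $s=\infty$}

Now let $v$ be admissible again, and take $\CC_0=\A[-1]$. For a torsion class $\Sc\subset\A$ we write $\M(\Sc)$ and $Z(\Sc)$ in place of $\M(\Sc[-1])$ and $Z(\Sc[-1])$.

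Let $\Sc_s\subset\A$ consist of the objects all of whose nonzero quotients have $x+sy>0$. Define $\Sc_0$ and $\Sc_\infty$ in the same way by the lexicographic inequalities $(x,y)>(0,0)$ and $(y,x)>(0,0)$. These are torsion classes, since $\A$ is noetherian.

\begin{Prop} \label{main}
If $\M(\Sc_\infty)$ is good, then
$$
Z_v(X)=Z(\Sc_\infty)\,\exp\bigg(\sum_{y(w)>0,\ \delta(w)\ge0}m_v(w)\,q^{-w}+\sum_{y(w)>0,\ \delta(w)<0}m_v(w)\,q^w\bigg).
$$
\end{Prop}

\begin{Proof}
Each $K$ defines a section $\sigma$ of $Y\to\Pee^1$. Let $E_K$ be the pull-back of the universal sheaf by $\sigma$. The objects $E_p[1]$ lie in $\F[1]$ and in every $\Sc_s$, so the first hypothesis of Proposition \ref{cross} will always hold.

The numbers $\delta(E_K)$ have an upper bound $\delta_0$. For $d=0$ there is only one $K$, and for $d=2$ we have $\delta(E_K)=\mathrm{const}-\widehat H.\sigma$. Fix $D$, and consider only the terms with $\delta\ge\delta_0-D$. By (\ref{EK}), these terms, and the proof of Proposition \ref{cross} for them, involve only the objects of $\A$ with $\delta\le D$. We restrict to those objects from now on.

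Call $s$ a \emph{wall} if there is a $\nu_s$-semistable object of slope 0 with $(x,y)\ne(0,0)$. By Lemma \ref{bdd}(c) there are finitely many walls. The least $\nu_s$-slope of a quotient of a given object is concave in $s$, hence continuous. So $\Sc_s$ is constant between walls. By Lemma \ref{bdd}(a) it equals $\Sc_0$ before the first wall and $\Sc_\infty$ after the last.

Let $s$ be a wall, with $s_-<s<s_+$ in the adjacent chambers. Let $\W$ be the category of $\nu_s$-semistable objects of slope 0. By continuity $\Sc_s\subset\Sc_{s_\pm}$, and
$$
\W_\pm:=\Sc_{s_\pm}\cap\Sc_s^\perp=\Sc_{s_\pm}\cap\W.
$$
This is a torsion class in $\W$. Its nonzero objects have $\pm y>0$, while the corresponding torsion free objects have $\pm y\le0$. By Lemma \ref{logs} and Proposition \ref{J}, $\W_+$ is regular with invariants $J(w)$ in the classes with $a(w)=sy(w)>0$. Likewise $\W_-$ is regular with invariants $J(-w)$ in the classes with $a(w)=sy(w)<0$. In both cases $\delta(w)>0$.

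Apply Proposition \ref{cross} to both inclusions $\Sc_s\subset\Sc_{s_\pm}$, remembering the shift by $[-1]$, and replace $w$ by $-w$ in the sum for $\W_-$. This gives
$$
Z(\Sc_{s_-})=Z(\Sc_{s_+})\,\exp\bigg(\sum_{a=sy>0,\ \delta>0}m_v(w)\,q^{-w}+\sum_{a=sy>0,\ \delta<0}m_v(w)\,q^w\bigg).
$$
Starting from $\Sc_\infty$ and crossing all the walls, we obtain all the terms of the stated formula with $a>0$. (There are none with $a>0$ and $\delta=0$, by Proposition \ref{bound}.)

Finally, $\F[1]\subset\Sc_0$, and $\Sc_0\cap\T$ consists of the sheaves of dimension $\le1$ all of whose nonzero quotient sheaves have $y>0$. By Lemma \ref{logs} this category is regular with invariants $J$, and by (B) its shift by $[-1]$ is Laurent. So Proposition \ref{cross} supplies the terms with $a=0$. By (\ref{aisle}), $\M(\F[1])$ is the set of sheaves (\ref{suit}).
\end{Proof}

\section{Calculating the invariants}

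\subsection*{The fibre dimension zero case}

\begin{Theorem} \label{zero}
Let $v$ be admissible with $d=0$, of any rank $r\ge1$. Then
$$
Z_v(X)=q^{\ch T}\exp\bigg(\sum_w(-1)^{\chi_v(w)-1}\chi_v(w)\,J(w)\,q^{-w}\bigg),
$$
where $w$ runs over the classes of vertical sheaves with $a(w)=0$ or $\delta_v(w)>0$. Each coefficient in the exponent is a finite sum. In particular $\lambda(\ch T)=1$, whatever the singularities of the fibres.
\end{Theorem}

\begin{Proof}
Since $\theta$ is irrational, $y=0$ implies $\delta=0$. So $\Sc_\infty$ consists of the objects all of whose quotients have $y\ge0$. It therefore contains the kernel of any surjection from one of its objects to an object with $y=0$.

Let $E\in\M(\Sc_\infty)$. Its generic fibre is that of $T$, so there are maps
$$
T(-nf)\to E\to T(n'f)
$$
whose composition is multiplication by a nonzero section of $\OO_{\Pee^1}(n+n')$. The cokernel $R'$ of the composition is an iterated extension of the simple objects $T_t$ of $\CC_0$. The cokernel $R$ of the first map lies in $\Sc_\infty[-1]$. The kernel of the second map is the kernel of $R\to R'$, whose image has $y=0$. So this kernel lies in $\Sc_\infty[-1]$, and hence is zero.

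Thus $E\subset T(n'f)$, with quotient an iterated extension of sheaves $T_t$. Every nonzero map $T\to T_t$ has kernel $T(-f)$, so by induction $E$ is a twist of $T$. Conversely the twists of $T$ lie in $\M(\Sc_\infty)$, by the first lines of the proof of Proposition \ref{cross}.

Since $\chi_v(v)=2$, Serre duality gives $\Ext^1_{X_t}(T_t,T_t)=0$ for all $t$. Hence $\Ext^1(T,T)=0$. So $\M(\Sc_\infty)$ is good and $Z(\Sc_\infty)=q^{\ch T}$.

Proposition \ref{main} now computes $\log(q^{-\ch T}Z_v(X))$ for every irrational $\theta$. The functions $\delta$ and $y_v$ are constant on each coset of $\Z v$. To find the coefficient of $q^{-w}$ with $\delta(w)>0$, take $\theta$ so large that $y(w)>0$. Then only the first sum contributes, and it includes the whole coset. This is a finite sum by Proposition \ref{bound} and (B). The terms with $\delta=0$ come from the 0-dimensional sheaves.
\end{Proof}

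\subsection*{The fibre dimension two case}

For a curve class $\beta$ on $Y$, let $n_\beta(Y)$ be Katz's genus zero Gopakumar-Vafa invariant \cite{Ka}. It is the holomorphic Casson invariant counting stable 1-dimensional sheaves of class $\beta$ with $\chi=1$. For $\beta.f=1$ let $\Phi(\beta)\in\Gamma_v/\Z v$ be the class of their transforms. If $\beta$ is the class of a section, this is the class of the pull-back of the universal sheaf.

\begin{Theorem} \label{two}
Let $v$ be admissible with $d=2$, of any rank $r\ge2$, and let $Y$ be the Mukai dual. Then
$$
Z_v(X)=\bigg(\sum_{\beta.f=1}n_\beta(Y)\,q^{\Phi(\beta)}\bigg)\exp\bigg(\sum_{\chi_v(w)>0}(-1)^{\chi_v(w)-1}\chi_v(w)\,J(w)\,q^{\mp w}\bigg),
$$
where $w$ runs over classes of vertical sheaves, and the exponent of $q$ is $-w$ if $\delta_v(w)\ge0$ and $+w$ if $\delta_v(w)<0$.
\end{Theorem}

\begin{Remark}
The classes $\beta$ here are primitive. So $n_\beta(Y)$ is the genus zero Gromov-Witten invariant, by Pardon's proof of the correspondence with stable pairs \cite{Pa} and Toda's formula \cite{To2}. Our proofs do not use this.
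\end{Remark}

\begin{Proof}
Here $y=\chi_v$, so by Proposition \ref{main} it remains to show that $\M(\Sc_\infty)$ is good and that $Z(\Sc_\infty)$ is the first factor. We transport the question to $Y$. By Proposition \ref{hearts}, $\Phi^{-1}$ takes $\A[-1]$ to $\A_Y$. There $y$ is minus the rank, by Lemma \ref{integral}. Since $x(\OO_p)=r$, on vertical sheaves of dimension $\le1$ we have $x=r(\chi+B.\ch_2)$ for some $\Q$-divisor $B$.

So $\Sc_\infty$ becomes the class of objects of $\A_Y$ whose $H^0$ has dimension $\le1$ and has $x>0$ on all its nonzero quotient sheaves. The corresponding $\U$ is generated by these sheaves and the $\Coh_0Y[i]$ with $i\ge1$. Thus $\U^\perp$ contains all pure 2-dimensional vertical sheaves. By (\ref{aisle}), $\Phi^{-1}\M(\Sc_\infty)$ is the set of 1-dimensional sheaves $G$ on $Y$ with $\ch_2(G).f=1$ such that
\begin{equation} \label{katz}
x\le0\text{ on vertical subsheaves},\qquad x>0\text{ on nonzero vertical quotients.}
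\end{equation}

Fix $\ch_2(G)=\beta$ and $\chi(G)=n$. Choose $B'\in B+\Q f$ so that $n+B'.\beta$ is positive and very small. Every subsheaf of $G$ is vertical or has vertical quotient, and $x$ is integer valued. So (\ref{katz}) is equivalent both to stability and to semistability for the slope $(\chi+B'.\ch_2)/\omega.\ch_2$, where $\omega$ is a fixed ample class.

The count of these sheaves does not depend on the twist $B'$, as recalled in Section 4. Tensoring with $\OO(f)$ shows that it does not depend on $n$. So it is $n_\beta(Y)$. As $\widehat H$ is ample on the fibres, only finitely many effective $\beta$ with $\beta.f=1$ have $\widehat H.\beta$ below a given bound. So $\M(\Sc_\infty)$ is good.
\end{Proof}

The leading terms give the equality of \cite{Th}, without its hypotheses of single nodes, coprimality and strictness. Let $M(z)=\prod_{k\ge1}(1-z^k)^{-k}$, and let $e(X)$ be the Euler number.

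\begin{Corollary} \label{leading}
If $\beta$ minimises $\widehat H.\beta$ among the classes of sections of $Y$, then $\lambda(\Phi(\beta))=n_\beta(Y)$. More generally,
$$
\sum_k\lambda\big(\Phi(\beta)-k[\mathrm{pt}]\big)\,z^k=n_\beta(Y)\,M\big((-1)^rz\big)^{r\,e(X)}.
$$
\end{Corollary}

\begin{Proof}
Every term of the exponent in Theorem \ref{two} lowers $\delta_v$, except those with $w=k[\mathrm{pt}]$. For these $\chi_v=rk$ and $J=-e(X)\sum_{l|k}l^{-2}$ (\cite{JS} 6.3). No other section class $\beta'$ contributes, since $\chi_v$ vanishes on $\Phi(\beta)-\Phi(\beta')$ but not on $[\mathrm{pt}]$.
\end{Proof}

\subsection*{Higher fibre dimension}

We now separate the data being counted from the data defining the dual. Let $u$ be admissible with $d=2$, and let $Y,\Psi,\widehat H,\T,\F,\A$ be defined by $u$. Polarise $Y$ by an ample divisor proportional to $\widehat H$ on the fibres. By Lemma \ref{integral}, $Y$ satisfies the same hypotheses as $X$. For fibre data $v$ on $X$ with $\delta_u(v)>0$, put
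$$
\overline Z_v(X)=Z_v(X)\,\exp\bigg(-\!\!\sum_{a(w)>0,\ \delta_u(w)\le0}m_v(w)\,q^w\bigg).
$$
Define $\overline Z_{\hat v}(Y)$ in the same way, using the function $\delta_u\circ\Psi^{-1}$.

\begin{Theorem} \label{all}
Let $v$ and $\hat v$ be fibre data on $X$ and $Y$, of any dimension $d$, with $\Psi v=\hat v$ and $\delta_u(v)>0$. Suppose that $\Psi$ gives a bijection between the slope stable sheaves with these data on $X_\eta$ and $Y_\eta$. Then, under $q^\gamma\mapsto q^{\Psi\gamma}$,
$$
\overline Z_v(X)=\overline Z_{\hat v}(Y).
$$
\end{Theorem}

Nothing is assumed about $v$ or $\hat v$ on the special fibres.\medskip

\begin{Proof}
Apply Proposition \ref{cross} with $\CC=\Coh X$, $\Sc=\T$ and $\Sc'=\Coh_0X$, so that $\W=\F$. By Langton's theorem (\cite{HL} 2.B.1), each $K$ extends to a flat family whose fibres are slope semistable modulo 0-dimensional subsheaves. These fibres lie in $\T$ because $\delta_u(v)>0$.

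On $\F$ we have $\delta_v\le-a\,\delta_u(v)/a(v)$. So $\F$ is Laurent by (B), and it is regular with invariants $J$ by Lemma \ref{logs}. We conclude that $Z(\T)=\overline Z_v(X)$. In the same way $Z(\T_Y)=\overline Z_{\hat v}(Y)$.

For $\Sc=\T$, the category $\U$ of (\ref{aisle}) is generated by the $\A[i]$ with $i\ge0$. So by Proposition \ref{hearts}, $\Psi$ identifies $\M(\T)$ with $\M(\T_Y)$. It preserves their weighted Euler characteristics.
\end{Proof}

The hypothesis can be checked numerically, by an argument of Yoshioka \cite{Yo}.

\begin{Corollary} \label{hilb}
Suppose that $\delta_u(v)$ is the least positive value of $\delta_u$ on sheaves on the very general fibre, and that $\chi_u(v)<0$. Then Theorem \ref{all} applies, with $\hat v$ of rank $-\chi_u(v)$.

If $\chi_u(v)=-1$, it expresses $Z_v(X)$ in terms of the vertical counts and the invariants of \emph{\cite{MNOP}} counting ideal sheaves of curves in $Y$ of degree $d/2$ over $\Pee^1$.
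\end{Corollary}

\begin{Proof}
Let $K\in\A$ be a complex on a very general fibre, with $a(K)>0$ and with $\delta=\delta_u$ taking its least positive value. Suppose that $K$ has no nonzero subobject with $\delta=0$. If the preimage of $\tau_K$ were nonzero, it would account for all of $\delta(K)$. This would force $Q_K=0$ and $a(K)\le0$. So $K$ is a torsion free sheaf on the fibre. Each of its nonzero torsion free quotients has $\delta\ge\delta(K)$, so it is slope stable.

Conversely, a slope semistable sheaf with $\delta>0$ lies in $\A$ and has no such subobject. So stability, semistability and this condition on subobjects are equivalent. The same holds on $Y$, and the condition is preserved by $\Psi$ and $\Psi^{-1}$. Finally, a sheaf on the generic fibre is semistable if and only if it spreads out to one on the very general fibre.
\end{Proof}

\subsubsection*{Examples}

Let $X\subset\Pee^1\times\Pee^3$ be a general divisor of type $(2,4)$, one of the two 3-folds of Gross studied in \cite{Th}. It has $e(X)=-168$. Let $h$ be the hyperplane class of $\Pee^3$, and take $H=h+f$.

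\medskip\noindent$\bullet$\ \ The data $(3,4h,24)$ of $T\Pee^3$ are admissible with $d=0$. Thomas finds the invariant 1 for the Chern classes of $T\Pee^3|_X$. Theorem \ref{zero} gives the invariant for every rank 3 class with the same restriction to the fibres.

\medskip\noindent$\bullet$\ \ He also shows that $u=(2,-h,3)$ is admissible with $Y\cong X$, and that there are 64 sections of least degree. So $Z_u(X)$ begins with $64\,M(z)^{-336}$. Its other terms involve 2-dimensional sheaves as well as curves. For instance $\OO_{X_t}$ and $\OO_{X_t}(-h)$ each move in a $\Pee^1$, so they have $J=-2$. Both have $\chi_u=3$, so they contribute the terms
$$
-6\,q^{-[\OO_{X_t}]}-6\,q^{[\OO_{X_t}(-h)]}
$$
to the exponent in Theorem \ref{two}.

\medskip\noindent$\bullet$\ \ For $m\ge0$ take $v=(2m+1,\,-mh,\,2m^2+m+2)$, which has $d=2m+4$. The very general fibre has Picard group $\Z h$, so $\delta_u$ takes even values on it. We have $\delta_u(v)=2$ and $\chi_u(v)=-1$. By Corollary \ref{hilb}, these invariants of rank $2m+1$ are given, for all $c_2$ and $c_3$, by the counts of curves in $X$ of degree $m+2$ over $\Pee^1$.

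\end{document}
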